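# Chain-like ground states and incommensurate Kekulé waves on wide fullerene tubules with half-filled electrons

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The ground states of the half-filled extended Su-Schrieffer-Heeger model are determined rigorously for all sufficiently wide tubules, helical or not. Every bond is an independent variable. The results hold at every coupling below the distortion threshold of the flat sheet, including the realistic one. (1) On the armchair tubule $(n,n)$, the ground state is a Kekulé wave whose wave number misses the commensurate value by an explicit amount of order $n^{-3}$. Its amplitude is $e^{-\gamma n+o(n)}$, and $\gamma$ is found exactly. (2) On every other tubule, the ground state is unique and chain-like. The nominally metallic ones acquire a gap proportional to the inverse cube of the circumference. Thus the periodic Kekulé structure is not the ground state of any wide tubule.

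## I. INTRODUCTION

A fullerene tubule is a honeycomb sheet rolled along a lattice vector $(m,n)$. With equal bonds it is a metal when $m-n$ is divisible by three, and a semiconductor otherwise. Since it is one-dimensional, a Peierls distortion is expected in the metallic case [1].

Harigaya and Fujita [2] studied this question in the extended Su-Schrieffer-Heeger (SSH) model [3]. They solved four tubules of up to 600 atoms numerically, and found Kekulé structures in the metallic ones and chain-like distortions in the semiconducting ones. Continuum theories then gave a Kekulé gap that decreases exponentially with the circumference [4,5], and a competing twist instability [6]. Density functional calculations found distortions in narrow armchair tubules, either at $2k_F$ [7] or of Kekulé type [8]. It is also known that curvature and strain shift the Dirac points [9,10], that the $\pi$-electrons have a Casimir energy [11], and that minimization over homogeneous strains gives a spontaneous twist [12]. These works treat selected modes or finite cells.

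Theorems on the global minimum are available for rings [13] and for the flat sheet. Frank and Lieb [14] showed by reflection positivity that the sheet has a minimizer with at most six atoms per cell. Gontier, Roussigné and Séré [15] proved that the sheet is Kekulé distorted at small rigidity and undistorted at large rigidity, with an undecided interval in between. Helical tubules have no mirror planes, and we know of no corresponding theorem for tubules.

In this paper we find the global minimum for all wide tubules. For semiconductors we prove the chain-like picture of Ref. [2] and give its amplitude. For metals the Kekulé picture has to be replaced. Rolling the sheet makes the three bond directions inequivalent at order $\ell^{-3}$, where $\ell$ is the circumference, and this dominates the exponentially small Peierls scale. On a nonarmchair tubule it moves the Dirac points off the allowed lines and removes the instability. On an armchair tubule it moves them along the lines and makes the instability incommensurate.

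Section II describes the model. Uniform patterns are treated in Sec. III, and an energy bound for arbitrary patterns is proved in Sec. IV. The main results are Theorem 1 in Sec. V and Theorem 2 in Sec. VI. Section VII contains remarks.

## II. MODEL AND FORMALISM

The bond $e$ has hopping integral $t_0-\alpha y_e$ and elastic energy $K_{\rm sp}y_e^2/2$. Put $t_e=1-\alpha y_e/t_0$, and let $T$ be the hopping matrix with entries $t_e$. The adiabatic energy at half filling, in units of $t_0$, is

$$E(t)=-{\rm Tr}|T|+\frac\mu2\sum_e(t_e-1)^2,\qquad \mu=\frac{K_{\rm sp}t_0}{\alpha^2}=\frac{2}{\pi\lambda}.\tag{1}$$

Here $\lambda$ is the usual dimensionless coupling, realistically about 0.2. A *ground state* is a global minimizer of $E$. We treat both the *free* problem and the *fixed-mean* problem, in which $\sum_e y_e=0$ is imposed. Changing one $t_e$ by $\delta$ changes ${\rm Tr}|T|$ by at most $2|\delta|$. Hence ground states obey $|t_e-1|\le4/\mu$ in both problems.

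We identify the plane with $\mathbb C$ and write $p\cdot q={\rm Re}\,p\bar q$. Each $A$-site $r$ is joined to $r+d_j$, where $d_j=e^{2\pi ij/3}$, $j=1,2,3$. The Dirac point $K=4\pi i/(3\sqrt3)$ satisfies $e^{iK\cdot d_j}=d_j$.

The rolling vector is $C=\ell e^{i\theta}$, with $\ell^2=3(m^2+mn+n^2)$, and the axis is $\hat e=ie^{i\theta}$. Armchair tubules are those with $\sin3\theta=0$, and for them we take $\theta=0$. The tubule has $2N$ atoms and is closed periodically along the axis with length $L$. Throughout, $\mu$ is fixed, $L\to\infty$ first, and then $\ell\to\infty$. The symbols $O$ and $o$ refer to this order of limits.

A *uniform* pattern is one invariant under all lattice translations. We write it as $t_j=s(1+x\cdot d_j)$ with $x\in\mathbb C$. It is chain-like when $x\neq0$. For $s=1$, its hopping matrix $T_x$ has eigenvalues $\pm\varepsilon(k)$, where

$$f(k)=\sum_j(1+x\cdot d_j)z_j(k),\qquad z_j(k)=e^{ik\cdot d_j},\qquad\varepsilon=|f|.$$

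For small $x$, $f$ has two simple zeros $\pm K_x$. Let $\langle\cdot\rangle$ be the average over the Brillouin zone and $\langle\cdot\rangle_C$ the average over the allowed lines $k\cdot C\in2\pi\mathbb Z$. Let $g$ be the minimum of $\varepsilon$ on these lines. The finite-$L$ averages used below are Riemann sums of equicontinuous families, so they converge uniformly to $\langle\cdot\rangle_C$, and we use the same symbol for them.

At $x=0$, the averages $I_{\pm1}=\langle\varepsilon^{\pm1}\rangle$ are known in closed form [16]: $I_1=1.5746\ldots$ and $I_{-1}=0.8964\ldots$. The undistorted sheet has $t_e=\tau$, where $\tau=1+2I_1/(3\mu)$ in the free problem and $\tau=1$ in the fixed-mean problem. We put $\beta=\mu\tau$.

Let $v=(v_j(r))$ be a real perturbation of the bonds, with hopping matrix $V$ and $\|v\|^2=\sum_e v_e^2$. For a function $h$, define

$$R_h(v)={\rm Tr}\,[h(T_x+V)-h(T_x)-h'(T_x)V].$$

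Let $R_h^\infty(v)$ be the same quantity per period for a periodic pattern on the sheet with $x=0$. This is the average of the finite trace over Bloch phases. Set

$$\chi_*=\sup_{v\ \rm periodic}2R^\infty_{|\cdot|}(v)/\|v\|^2 .$$

In the free problem, the energy per period of $\tau(1+v)$ exceeds that of the undistorted sheet by $\tau[\beta\|v\|^2/2-R^\infty_{|\cdot|}(v)]$. So the undistorted sheet is a ground state exactly when $\beta\ge\chi_*$. Our only assumption on the coupling is

$$\beta>\chi_*.\tag{2}$$

By Lemma 1 below, (2) holds for $\lambda\le0.57$ in the free problem and for $\lambda\le0.29$ in the fixed-mean problem.

We shall resolve the energy in frequency. For $\eta\ge0$ put $\omega_\eta=\max(\omega,\eta)$ and

$$h_\eta(y)=\frac1\pi\int_0^\infty\log\frac{y^2+\omega_\eta^2}{\omega^2}\,d\omega.\tag{3}$$

Then $h_0(y)=|y|$. For $\eta>0$ we have $h_\eta''=4\eta^3/[\pi(y^2+\eta^2)^2]>0$ and

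$$0\le h_\eta(y)-|y|=O\Big(\frac{\eta^3}{y^2+\eta^2}\Big),\qquad h_\eta'(y)-{\rm sgn}\,y=O\Big(\frac{\eta^2}{y^2+\eta^2}\Big).\tag{4}$$

With $G=(T_x-i\omega)^{-1}$,

$$R_{h_\eta}(v)=\frac1\pi\int_0^\infty F(\omega_\eta)\,d\omega,\qquad F(\omega)=2\log|\det(1+GV)|-2{\rm Re\,Tr}\,GV .$$

Write $v_j(r)=N^{-1/2}\sum_q\hat v_j(q)e^{iq\cdot r}$. For $\xi\in\mathbb C^3$, let $a=\sum_j\xi_jz_j(k)$ and $a'=\sum_j\xi_j\bar z_j(k+q)$. Let $f'$ and $\varepsilon'$ be the values of $f$ and $\varepsilon$ at $k+q$. Define

$$W=\frac{\omega^2(|a|^2+|a'|^2)-2{\rm Re}(\bar f\bar f'a\bar a')}{(\omega^2+\varepsilon^2)(\omega^2+\varepsilon'^2)},\qquad W^+=\frac{|a|^2+|a'|^2}{\sqrt{(\omega^2+\varepsilon^2)(\omega^2+\varepsilon'^2)}},$$

so that $|W|\le W^+$. With $\xi=\hat v(q)$, the second-order term of $F$ is $-{\rm Re\,Tr}(GV)^2=\sum_q\langle W\rangle_C$. Moreover, for $v$ of any size,

$$F(\omega)\le{\rm Tr}\,|G|V|G|V=\sum_q\langle W^+\rangle_C.\tag{5}$$

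This is the standard bound on a regularized determinant [17]. Indeed, $GV$ is similar to a unitary matrix times $|G|^{1/2}V|G|^{1/2}$, and each eigenvalue $z$ satisfies $\log|1+z|^2-2{\rm Re}\,z\le|z|^2$.

An allowed line at distance $y$ from a Dirac point contributes $O(1/[\ell(\omega+y)])$ to $\langle(\omega^2+\varepsilon^2)^{-1}\rangle_C$. Summing over the lines and using the Cauchy-Schwarz inequality gives, for $|\xi|=1$ and $\omega\le1$,

$$\langle(\omega^2+\varepsilon^2)^{-1}\rangle_C+\langle W^+\rangle_C=O\Big(\log\frac2\omega+\frac1{\ell(\omega+g)}\Big).\tag{6}$$

For the zone average the last term is absent. For $\omega\ge1$ the bound is $O(\omega^{-2})$.

The susceptibility of the sheet is the $3\times3$ matrix $\chi(q)$ given, with $x=0$ and $u=f/\varepsilon$, by

$$\xi^*\chi(q)\xi=\frac2\pi\int_0^\infty\langle W\rangle\,d\omega=\Big\langle\frac{|\bar u'a-ua'|^2}{\varepsilon+\varepsilon'}\Big\rangle.\tag{7}$$

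By (6), the frequencies $\omega<\kappa$ contribute $O(\kappa\log(1/\kappa))$, uniformly in $q$. In particular $\chi$ is continuous.

**Lemma 1.** *(a) $0\le\chi(q)\le\chi_*\le3I_{-1}-I_1/3$.*

*(b) $\chi(0)=\chi_\Gamma\Pi_0$, where $\Pi_0$ projects onto $\sum_j\xi_j=0$ and $\chi_\Gamma=3I_{-1}-I_1$.*

*(c) The Kekulé polarization $\xi_K=(d_1,d_2,d_3)/\sqrt3$ is an eigenvector of $\chi(2K)$, with eigenvalue*

$$\chi_K=3I_{-1}-\frac{I_1}3-\frac13\Big\langle\frac{\varepsilon(k)\varepsilon(k+2K)}{\varepsilon(k)+\varepsilon(k+2K)}\Big\rangle\ \ge\ \chi_\Gamma+\frac{I_1}2 .$$

*Proof.* (a) For almost every Bloch phase, $R_{|\cdot|}(\delta v)/\delta^2$ is nonnegative and tends to its second-order term as $\delta\to0$. Fatou's lemma gives $\chi(q)\le\chi_*$ for a dense set of rational $q$, and continuity gives it for all $q$.

The last bound is the concavity estimate of Refs. [13,15]. From $2{\rm Tr}|T+V|\le{\rm Tr}|T|+{\rm Tr}|T|^{-1}(T+V)^2$ we get $2R^\infty_{|\cdot|}\le{\rm Tr}\,V|T|^{-1}V$. The right side is a sum over atoms of the form $\langle z_i\bar z_j/\varepsilon\rangle$, applied to the three adjacent bonds. This real circulant matrix has trace $3I_{-1}$ and the eigenvalue $I_1/3$ on $(1,1,1)$. Its norm is therefore $(3I_{-1}-I_1/3)/2$, and each bond occurs twice.

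(b) Threefold rotation symmetry makes $\chi(0)$ and $\chi(2K)$ circulant. By (7), $\chi(0)$ is real, annihilates $(1,1,1)$, and has trace $2\langle|\nabla\varepsilon|^2/\varepsilon\rangle$, with derivatives taken in the three angles $\arg z_j$. Divide the identity $\Delta\varepsilon^2=6-2\varepsilon^2$ by $2\varepsilon$ and average. This gives $\langle|\nabla\varepsilon|^2/\varepsilon\rangle=3I_{-1}-I_1$.

(c) Put $f_p=f(k+pK)$ and $\varepsilon_p=|f_p|$ for $p=0,1,2$. Then $\sum_p\varepsilon_p^2=9$ and $f_0\bar f_1+f_1\bar f_2=-f_2\bar f_0$. Squaring the last identity gives

$$2{\rm Re}(f_1^2\bar f_0\bar f_2)=\varepsilon_0^2\varepsilon_2^2-\varepsilon_1^2(\varepsilon_0^2+\varepsilon_2^2).$$

For $\xi=\xi_K$ we have $a=\bar a'=f_1/\sqrt3$. Hence (7) becomes

$$3\chi_K=\Big\langle\frac{\varepsilon_1^2}{\varepsilon_0}+\frac{\varepsilon_1^2}{\varepsilon_2}-\frac{\varepsilon_0\varepsilon_2}{\varepsilon_0+\varepsilon_2}\Big\rangle .$$

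After a shift of $k$, the first two terms average to $9I_{-1}-I_1$. The third is at most $(\varepsilon_0+\varepsilon_2)/4$ in absolute value. ∎

Our strategy is to find the best uniform pattern, and then to compare every other pattern with it by a bound that is sharp to second order.

## III. UNIFORM PATTERNS

Decompose $x=x_ce^{i\theta}+x_a\hat e$ into circumferential and axial parts. Put

$$\sigma=\beta-\chi_\Gamma>0,\qquad A=\frac{6\sqrt3}{\pi\sigma},\qquad {\rm Cl}_2(\varphi)=\sum_{p\ge1}\frac{\sin p\varphi}{p^2},\qquad{\rm Cl}_3(\varphi)=\sum_{p\ge1}\frac{\cos p\varphi}{p^3}.$$

The energy per cell of the infinite tubule is

$$e_C(s,x)=-2s\,w(x)+\tfrac32\mu(s-1)^2+\tfrac34\mu s^2|x|^2,\qquad w=\langle\varepsilon\rangle_C .$$

**Lemma 2.** *Minimize $e_C$ on a small fixed closed neighborhood of $(\tau,0)$, imposing $s=1$ in the fixed-mean problem and $x_a=0$ for armchair tubules. For large $\ell$, each minimizer is stationary under all admissible uniform variations, and $s=\tau+O(\ell^{-3})$. If $3\nmid m-n$, then $g\sim\pi/\ell$ and*

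$$x_a=-A\,{\rm Cl}_2(K\cdot C)\,\ell^{-2}+O(\ell^{-3}),\qquad x_c=O(\ell^{-3}).\tag{8}$$

*If $3\mid m-n$, then $g=(\frac32+o(1))|x_a|$ and*

$$x_a=-\frac{3A\zeta(3)\sin3\theta}{4\ell^3}\Big[1+O\Big(\frac{\log\ell}\ell\Big)\Big],\qquad x_c=-\frac{3A\zeta(3)\cos3\theta}{\ell^3}+O\Big(\frac{\log\ell}{\ell^4}\Big).\tag{9}$$

*Proof.* Direct expansion gives

$$f(K+p)=\tfrac32x+\tfrac32ip-\tfrac38\bar p^2+\tfrac34i\bar x\bar p+\text{third order}.$$

Hence $K_x=K+ix+O(|x|^2)$. With $p=|p|e^{i\phi}$,

$$\varepsilon(K_x+p)=\tfrac32|p|\,[1+{\rm Re}(xe^{2i\phi})+O(|x|^2)]+\tfrac38|p|^2[\sin3\phi+O(|x|)]+\cdots.\tag{10}$$

The quotient $\varepsilon(K_x+p)/|p|$ is smooth in $(x,|p|,\phi)$. So (10) continues to all orders, with terms alternately even and odd in $p$. It also follows that $w_\infty=\langle\varepsilon\rangle$ is smooth in $x$. By Lemma 1(b), $2w_\infty=2I_1+\frac34\chi_\Gamma|x|^2+O(|x|^3)$.

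Cut out the two Dirac points with a smooth partition of unity centered at $\pm K_x$. What remains of $\varepsilon$ is smooth in $(x,k)$. Away from $R=0$, the Fourier transform of $|p|^be^{ij\phi}$ at $R=|R|e^{i\theta}$ is

$$2\pi\,i^{|j|}\,2^{b+1}\,\frac{\Gamma((|j|+b+2)/2)}{\Gamma((|j|-b)/2)}\,\frac{e^{ij\theta}}{|R|^{b+2}} .$$

The cutoff changes this by a rapidly decreasing function. Expanding (10) far enough, and using the zone area $8\pi^2/(3\sqrt3)$, we obtain for lattice vectors $R$

$$\langle\varepsilon e^{ik\cdot R}\rangle=2{\rm Re}[e^{iK_x\cdot R}B]+O(|R|^{-7}).$$

Here, with $c_0=9\sqrt3/(8\pi)$,

$$\begin{aligned}{\rm Re}\,B&=-c_0|R|^{-3}[1+3{\rm Re}(xe^{2i\theta})+O(|x|^2)]+O(|R|^{-5}),\\ {\rm Im}\,B&=-\tfrac{15}4c_0|R|^{-4}[\sin3\theta+O(|x|)]+O(|R|^{-6}).\end{aligned}$$

These expansions can be differentiated in $x$ without loss in $|R|$.

Poisson summation gives $w=\sum_{p\in\mathbb Z}\langle\varepsilon e^{ipk\cdot C}\rangle$. Thus $w-w_\infty=O(\ell^{-3})$, and $w$ is $C^1$. The limiting energy has a nondegenerate minimum at $(\tau,0)$, so the minimizers converge to this point and are interior. For armchair tubules, mirror symmetry gives stationarity in $x_a$ as well. Stationarity means $s=\tau+O(\ell^{-3}+|x|^2)$ and

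$$\sigma x=\tfrac43\nabla(w-w_\infty)+O(|x|^2+|x|\ell^{-3}).$$

Put $\varphi=K_x\cdot C$, so that $\nabla\varphi=-\ell\hat e+O(\ell|x|)$, and put $S=\sum_{p\ge1}|\sin p\varphi|/p^2$. Differentiating the Poisson series and using $e^{-2i\theta}=e^{i\theta}\cos3\theta-\hat e\sin3\theta$, we find

$$\begin{aligned}x={}&-A\Big[\frac{{\rm Cl}_2(\varphi)}{\ell^2}\,\hat e+\frac{{\rm Cl}_3(\varphi)}{\ell^3}\Big(3e^{i\theta}\cos3\theta+\frac34\hat e\sin3\theta\Big)\Big]\\&+O\big(S\ell^{-2}(|x|+\ell^{-2})+|x|^2+|x|\ell^{-3}+\ell^{-5}\big).\end{aligned}\tag{11}$$

Hence $x=O(\ell^{-2})$. If $3\nmid m-n$, then $K\cdot C\equiv\pm2\pi/3$ and $\varphi=K\cdot C+O(1/\ell)$. This gives (8).

If $3\mid m-n$, then $\varphi\equiv-\ell x_a+O(\ell|x|^2)$ modulo $2\pi$. Splitting the sum $S$ at $p=\ell^3$ gives

$$S\ell^{-2}=O\big((|x_a|+|x|^2)\,\ell^{-1}\log\ell+\ell^{-5}\big).$$

Now (11) yields $x=O(\ell^{-3})$, and therefore ${\rm Cl}_3(\varphi)=\zeta(3)+O(\ell^{-2})$. All terms of (11) other than the one containing $\zeta(3)$ are then $O(|x_a|\ell^{-1}\log\ell+\ell^{-5})$.

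The distance from a lattice vector to a line $\mathbb Rd_j$ is a multiple of $\sqrt3/2$. So either the tubule is armchair, or $|\sin3\theta|\ge{\rm const}/\ell$. In both cases (9) follows. Finally, by (10), $g$ is $\frac32+o(1)$ times the distance ${\rm dist}(\varphi,2\pi\mathbb Z)/\ell$ from $K_x$ to the allowed lines. For armchair tubules $\varphi=0$ exactly, by symmetry. ∎

## IV. ENERGY BOUND FOR ARBITRARY PATTERNS

Define the infrared form $\Lambda$ by

$$\xi^*\Lambda(q)\xi=\frac2\pi\int_0^{\ell^{-3}}\langle W^+(\omega_\eta)\rangle_C\,d\omega .$$

We regard $\chi$ and $\Lambda$ as Fourier multipliers acting on $v$. By (6),

$$\|\Lambda\|=O\Big(\ell^{-3}\log\ell+\frac1\ell\log\frac{e}{\eta+g}\Big).\tag{12}$$

**Lemma 3.** *Fix $M$. Let $x\to0$ as $\ell\to\infty$, and let $0\le\eta\le\ell^{-3}$ and $\eta+g\ge e^{-M\ell}$. Every pattern with $|v_e|\le M$ splits as $v=v^<+v^>$, with disjoint supports, so that*

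$$2R_{h_\eta}(v)\le(v^<,(\chi+\Lambda)v^<)+\chi_*\|v^>\|^2+o(1)\|v\|^2.\tag{13}$$

*The $o(1)$ is uniform in $v$ and $\eta$.*

*Proof.* We use three elementary facts.

(i) Expanding the trace in the two eigenbases gives $|R_h(v)|\le\sup|h''|\,\|v\|^2$. If $h$ is convex, then $R_h$ is nonnegative and convex in $v$.

(ii) By eigenvalue interlacing, changing $J$ bonds changes ${\rm Tr}\,h(T)$ by at most $2J$ times the total variation of $h$ on an interval containing the spectra.

(iii) For a polynomial $P$, $R_P(v)$ is a sum of local monomials of degree at least two in $v$, with coefficients polynomial in $x$. If $\ell$ and $L$ exceed $\deg P$, no closed walk in the trace winds around the tubule. Hence $R_P(v)=R_P^\infty(v)+O_P(|x|)\|v\|^2$, where $v$ is extended periodically to the sheet.

Fix a small $\delta>0$. Implied constants below are independent of $\delta$ unless marked by $P$. By (5) and (6), $0\le R_{h_\eta}(v)\le O(\|v\|^2)$ for all $v$.

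*Choice of scales.* For a cutoff $\kappa$, write $h_\eta=h^{\rm lo}+h^{\rm hi}$ by dividing the integral (3) at $\omega=\kappa$. For large $\ell$, $h^{\rm hi}$ does not depend on $\eta$. Start with $b_0=1$. Given $b_i$, choose successively:

- $\kappa_i<1/2$ with $\kappa_i\log(1/\kappa_i)\le\delta b_i^2$;
- a polynomial $P_i$ with $|P_i''-(h^{\rm hi})''|\le\delta$ on a fixed interval containing all the spectra;
- $b_{i+1}<b_i$ so small that the terms $O_{P_i}(b_{i+1})$ below are at most $\delta b_i$.

For some $i\le\delta^{-2}$, the part $v^\circ$ of $v$ on the bonds with $b_{i+1}<|v_e|\le b_i$ has $\|v^\circ\|\le\delta\|v\|$. Fix this $i$, and write $\kappa=\kappa_i$ and $P=P_i$. Only finitely many such pairs occur for given $\delta$. Let $v^<$ and $v^>$ be the parts of $v$ below and above this window. Convexity gives

$$R_{h_\eta}(v)\le(1-\delta)R_{h_\eta}\Big(\frac{v^<+v^>}{1-\delta}\Big)+\delta R_{h_\eta}\Big(\frac{v^\circ}\delta\Big),$$

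and the last term is $O(\delta)\|v\|^2$. We suppress the factors $1-\delta$, since they change the final bound by $O(\delta)\|v\|^2$.

*Low frequencies.* The pattern $v^>$ occupies at most $\|v\|^2/b_i^2$ bonds, and $\|v^>\|_1\le\|v\|^2/b_i$. The variation of $h^{\rm lo}$ is $O(\kappa\log(1/\kappa))$. The matrix elements of $(h^{\rm lo})'(T_x)$ are bounded by $\langle\min(1,\kappa/\varepsilon)\rangle_C$, which is $O(\kappa)$ for large $\ell$. Thus (ii) gives

$$R_{h^{\rm lo}}(v^<+v^>)=R_{h^{\rm lo}}(v^<)+O(\delta)\|v\|^2 .$$

The same argument on the sheet, with $\eta=0$, gives

$$R^\infty_{h^{\rm lo}}(v^>)=O(\delta)\|v\|^2.\tag{14}$$

By (5) and (6), the frequencies between $\ell^{-3}$ and $\kappa$ contribute at most $O(\delta+\ell^{-1}\log\ell)\|v\|^2$. Therefore, for large $\ell$,

$$2R_{h^{\rm lo}}(v^<+v^>)\le(v^<,\Lambda v^<)+O(\delta)\|v\|^2 .$$

*High frequencies.* By (i) and (iii), for large $\ell$ we may replace $R_{h^{\rm hi}}(v^<+v^>)$ by $R_P^\infty(v^<+v^>)$, at a cost $O(\delta)\|v\|^2$. The monomials containing both parts sum to $O_P(b_{i+1})\|v^>\|_1$. The monomials of degree three or more in $v^<$ alone sum to $O_P(b_{i+1})\|v\|^2$. Both sums are $O(\delta)\|v\|^2$.

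By (i) and (7), the quadratic term in $v^<$ is $\frac12(v^<,\chi v^<)+O(\delta)\|v\|^2$. By (i) and (14), the remaining part is

$$R_P^\infty(v^>)=R^\infty_{|\cdot|}(v^>)+O(\delta)\|v\|^2\le\tfrac12\chi_*\|v^>\|^2+O(\delta)\|v\|^2 .$$

Add the two frequency ranges and include $v^\circ$ in $v^>$. Since $\delta$ is arbitrary, (13) follows. ∎

Let $t^{\rm u}$ be a uniform pattern with parameters $(s,x)$. For $t=t^{\rm u}+sv$, Eq. (1) gives

$$\frac{E(t)-E(t^{\rm u})}s=\frac{\mu s}2\|v\|^2+\mu\sum_e(t^{\rm u}_e-1)v_e-{\rm Tr}|T_x+V|+{\rm Tr}|T_x|.\tag{15}$$

## V. KEKULÉ WAVES IN ARMCHAIR TUBULES

Here $\ell=3n$. Let $t^{\rm u}$ be the pattern of Lemma 2. It is gapless, with Fermi points $\pm K_x$. By (9), the vector $Q=2K_x$ joining them satisfies

$$Q=2K-\frac{4\zeta(3)+o(1)}{\sqrt3\,\pi\sigma\,n^3}\,\hat e.\tag{16}$$

Put $\nu=2\sqrt3/\pi$ and $\gamma=(\beta-\chi_K)/\nu$. By (2) and Lemma 1, $\gamma>0$.

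Fix any $\gamma'\in(0,\gamma)$. Let $\mathcal P$ be the orthogonal projection onto the Fourier modes with $|q-Q|\le e^{-\gamma'n}$ and polarization $\xi_K$, together with their complex conjugates.

**Theorem 1.** *Assume (2). Every ground state $t=t^{\rm u}+sv$ of the tubule $(n,n)$ satisfies*

$$\frac{\|v\|}{\sqrt N}=e^{-\gamma n+o(n)},\qquad \frac{E(t^{\rm u})-E(t)}N=e^{-2\gamma n+o(n)},\qquad\|v-\mathcal Pv\|=o(\|v\|).$$

*In particular, for large $n$ no ground state is uniform or has the Kekulé periodicity. Any axial period of a ground state is at least $(2\pi/3-o(1))/|Q-2K|$, which is of order $n^3$.*

Thus, in mean square, $v_j(r)\simeq{\rm Re}[\psi\,d_je^{iQ\cdot r}]$, with an envelope $\psi$ that varies only on exponentially long scales. Locally this is a Kekulé pattern, but its phase winds along the axis.

*Proof.* All cutoffs will lie in the range $e^{-2\gamma n}\le\eta\le\ell^{-3}$.

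*Step 1: the infrared form.* Let $\rho(q)$ be the distance from $q$ to $\{0,Q,-Q\}$, modulo the reciprocal lattice. Let $\Pi(q)$ be $\Pi_0$, $\xi_K\xi_K^*$ or $\bar\xi_K\bar\xi_K^*$, according to the nearest of these points. We claim that

$$\Lambda(q)\le\frac\nu n\log^+\frac1{\max(\eta,\rho(q))}\;\Pi(q)+o(1).\tag{17}$$

Consider first those $k$ for which $k$ or $k+q$ is farther than $1/n$ from the Fermi points. One of the two inverse square roots in $W^+$ is then $O(n)$. By (6), the other has average $O((n\omega)^{-1/2})$. These $k$ contribute $O(1/n)$ to $\Lambda$.

The allowed lines are $2\pi/(3n)$ apart. So for the remaining $k$, both $k$ and $k+q$ lie on the lines through the Fermi points, at axial offsets $p$ and $p\pm\rho$. There $\varepsilon=(\frac32+o(1))|p|$, and similarly for $\varepsilon'$. The numerator of $W^+$, summed over the contributing valleys, is $6\,\xi^*\Pi(q)\xi+o(1)$. Each line carries the measure $\sqrt3\,dp/(4\pi n)$, and

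$$\int\frac{dp}{\sqrt{(\omega^2+\frac94p^2)(\omega^2+\frac94(p\pm\rho)^2)}}\le\min\Big\{\frac{2\pi}{3\omega},\ \frac{\rm const}{\sqrt{\omega\rho}}\Big\}.$$

The first bound is the Cauchy-Schwarz inequality. The second holds because the larger offset is at least $\rho/2$. On integrating over $\omega$, the range $\omega\le\max(\eta,\rho)$ contributes $O(1/n)$, and the rest gives (17).

*Step 2: a trial state.* Fix $0<\delta<\gamma/2$, and put $\Delta=e^{-(\gamma+\delta)n}$ and $\eta=n^{1/4}\Delta$. Take $v_j(r)=\Delta\,{\rm Re}(d_je^{iQ_L\cdot r})$, where $Q_L$ is the allowed wave vector nearest to $Q$. Then $\|v\|^2=\frac32N\Delta^2$. Also $\sum_rv_j(r)=0$, so $v$ is admissible and all linear terms vanish.

Since $\|V\|\le3\Delta\le\eta$ for large $n$, each eigenvalue moves by at most $\eta$. By (4) and (6), replacing $|\cdot|$ by $h_\eta$ in (15) costs $O(N\eta^2/n)=o(\|v\|^2)$. Also $\|V\|/\omega_\eta\le3n^{-1/4}$. Hence the terms of $F$ beyond second order are at most $O(n^{-1/4})$ times the right side of (5), and they integrate to $o(\|v\|^2)$.

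It remains to evaluate $\frac2\pi\int\langle W(\omega_\eta)\rangle_C\,d\omega$ at $q=Q$ and $\xi=\xi_K$. The range $\omega>\ell^{-3}$ gives $\chi_K+o(1)$. Indeed, the integral above a fixed $\kappa$ converges to that of the sheet, and (6) controls the range between $\ell^{-3}$ and $\kappa$.

For $\omega<\ell^{-3}$, Step 1 shows that only $k=-K_x+p\hat e$ with $|p|\le1/n$ matters. On this line $f$ is real, $ff'=-(\frac94+o(1))p^2$, and $a,a'=\sqrt3+o(1)$. Thus $W=(1+o(1))W^+$, and this range gives $(\nu/n)\log(1/\eta)+o(1)=\nu(\gamma+\delta)+o(1)$.

Since $\beta=\chi_K+\nu\gamma$, the right side of (15) is $-\frac12(\nu\delta+o(1))\|v\|^2$. As $\delta$ is arbitrary,

$$\min E-E(t^{\rm u})\le-Ne^{-2\gamma n-o(n)}.\tag{18}$$

*Step 3: the lower bound.* Now let $t$ be a ground state. In (15), use $|T_x+V|\le h_\eta(T_x+V)$. By (4) and (6),

$${\rm Tr}[h_\eta(T_x)-|T_x|]=O(N\eta^2/n).$$

By the same estimates and the stationarity of $t^{\rm u}$, the linear terms cancel up to $O(\eta/n)\|v\|_1=O((N\eta^2+\|v\|^2)/n)$. Lemma 3 then gives

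$$\begin{aligned}\frac2s[E(t)-E(t^{\rm u})]\ge{}&(v^<,(\beta-\chi-\Lambda)v^<)+(\beta-\chi_*)\|v^>\|^2\\&-o(1)\|v\|^2-O(N\eta^2/n).\end{aligned}\tag{19}$$

First take $\eta=e^{-2\gamma n}$. Since $\chi+\Lambda$ is bounded, (18) and (19) force $\|v\|^2\ge Ne^{-2\gamma n-o(n)}$.

We may therefore choose $\eta=\min(\|v\|/\sqrt N,\ell^{-3})$ instead, and write it as $e^{-\gamma_nn}$. Then $\gamma_n\le\gamma+o(1)$, and the last term of (19) is $o(\|v\|^2)$.

If $\rho(q)\le1/n$, then $\chi(q)$ differs by $o(1)$ from $\chi(0)$ or $\chi(\pm2K)$, and that matrix commutes with $\Pi(q)$. By (17) and Lemma 1, $\beta-\chi-\Lambda$ is bounded below, up to $o(1)$, as follows.

| Modes | Lower bound |
|---|---|
| $\rho>1/n$, or polarization orthogonal to $\Pi(q)$ | $\beta-\chi_*$ |
| $q$ near $0$, polarization in $\Pi_0$ | $\chi_K-\chi_\Gamma$ |
| $q$ near $\pm Q$, polarization in $\Pi(q)$, $\rho>e^{-\gamma'n}$ | $\nu(\gamma-\gamma')$ |
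| range of $\mathcal P$ | $\nu(\gamma-\gamma_n)$ |

Let $c>0$ be the least of the first three bounds. Then

$$\begin{aligned}0\ge\frac2s[E(t)-E(t^{\rm u})]\ge{}&\nu(\gamma-\gamma_n)\|\mathcal Pv^<\|^2\\&+c\big(\|(1-\mathcal P)v^<\|^2+\|v^>\|^2\big)-o(1)\|v\|^2 .\end{aligned}$$

Since $\gamma-\gamma_n\ge-o(1)$, the bracket is $o(\|v\|^2)$. This proves $\|v-\mathcal Pv\|=o(\|v\|)$. It also gives $\|\mathcal Pv^<\|\sim\|v\|$, so the same inequality yields $\gamma_n\ge\gamma-o(1)$. This proves the amplitude formula. The inequality also shows $E(t^{\rm u})-E(t)\le o(\|v\|^2)$, which with (18) gives the energy formula.

A pattern with the Kekulé periodicity contains only $q=0,\pm2K$. By (16) it has $\mathcal Pv=0$, so it is not a ground state. Finally, suppose that a ground state has an axial period $p_0\in\sqrt3\,\mathbb Z$. Some $q$ within $e^{-\gamma'n}$ of $Q$ then has $p_0\,q\cdot\hat e\in2\pi\mathbb Z$. Since $2|K|p_0\in(2\pi/3)\mathbb Z$, the number $p_0(q-2K)\cdot\hat e$ is a nonzero multiple of $2\pi/3$. The bound on the period follows. ∎

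## VI. CHAIN-LIKE DISTORTIONS IN ALL OTHER TUBULES

**Theorem 2.** *Assume (2). There is an $\ell_0(\mu)$ such that every sufficiently long nonarmchair tubule with $\ell\ge\ell_0$ has exactly one ground state. It is the uniform pattern $t_j=s(1+x\cdot d_j)$, with $s=\tau+O(\ell^{-3})$ and $x$ given by (8) or (9). If $3\mid m-n$, its energy gap is*

$$E_{\rm g}=(1+o(1))\,\frac{27\sqrt3\,\zeta(3)}{2\pi}\,\frac{\tau t_0}{\sigma}\,\frac{|\sin3\theta|}{\ell^3}.\tag{20}$$

*Proof.* For finite $L$, let $t^{\rm u}$ minimize $E$ over the uniform patterns in the neighborhood of Lemma 2. As $L\to\infty$, the energy per cell converges uniformly to $e_C$. So $t^{\rm u}$ approaches the set of minimizers described in that lemma. In particular it is interior, and $g\ge{\rm const}\cdot\ell^{-4}$.

Hence $E$ is differentiable at $t^{\rm u}$. Its gradient is translation invariant and vanishes on admissible uniform variations, so it vanishes on all admissible variations. For any ground state $t=t^{\rm u}+sv$, Eq. (15) becomes

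$$E(t)-E(t^{\rm u})=s\Big[\frac{\mu s}2\|v\|^2-R_{h_0}(v)\Big].$$

Apply Lemma 3 with $\eta=0$. By (12), $\|\Lambda\|=O(\ell^{-1}\log\ell)$, and by Lemma 1, $\chi\le\chi_*$. Therefore

$$0\ge E(t)-E(t^{\rm u})\ge\frac s2\,(\beta-\chi_*-o(1))\,\|v\|^2,$$

which forces $v=0$. The gap is $2sgt_0$, and Lemma 2 gives (20). ∎

In a semiconducting tubule, (8) says that $x$ is parallel to the axis at leading order. The shortest and longest bonds are then those with the two extreme axial projections $\hat e\cdot d_j$. They alternate along the zigzag chain that runs closest to the axis. This is the pattern found numerically in Ref. [2].

As an illustration, we evaluate the leading term of (8) for the tubule $(6,4)$. With fixed mean, $\lambda=0.2$ and $t_0/\alpha=0.40$ Å, it gives $|x_a|=4.7\times10^{-3}$. The longest and shortest bonds then differ by 0.0033 Å. The value reported in Ref. [2] is about 0.003 Å.

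## VII. CONCLUDING REMARKS

We have classified the ground states of all wide tubules without assuming any periodicity. The division that governs the bond pattern is between armchair and nonarmchair tubules. Only the former break translation symmetry, and they do so away from the Kekulé wave vector. The winding length is of order $n^3$, so a short periodic cell cannot display it.

In the free problem the range (2) is optimal, apart from its endpoint. If $\beta<\chi_*$, some periodic pattern lowers the energy per cell of the sheet by a fixed amount. It can be wrapped on any tubule, with a seam that costs $O(1/\ell)$ per cell. The ground states then stay a finite distance from $t_e=\tau$ in mean square, and both theorems fail. We did not need the value of $\chi_*$, whose determination is the subject of a conjecture in Ref. [15].

The results have three limitations. The width $\ell_0$ is not explicit, so the theorems do not decide the narrow tubules $(5,5)$ and $(8,2)$ of Ref. [2] at $\lambda=0.2$. For armchair tubules we have determined the amplitude, energy and wave vector, but not the electronic gap. Finally, the model omits Coulomb interactions and curvature. In real tubules, curvature adds a gap of order $\ell^{-2}$ with the same angular dependence as (20) [9,10].
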